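# Points of low height on elliptic surfaces of arithmetic genus 3, 4 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkies determined the least canonical height of a nontorsion point on an elliptic curve over $\mathbf C(T)$ of discriminant degree $12n$ for $n\le3$, and conjectured the values $41/1540$ and $261/10010$ for $n=4,5$. We prove this conjecture and show that each value is attained by exactly one pair $(E,P)$. For $n=3,4$ we obtain the minimum, and all pairs attaining it, over function fields of every genus. The proofs use no computer search. We also exhibit a point of height $4093/188496\approx0.0217$ over a field of genus 3, below Jain's record $2987/120120\approx0.0249$ over $\mathbf C(T)$.

## 1. Introduction

**1.1 Statement of results.** Let $K$ be the function field of a complex curve of genus $g$. Let $E/K$ be an elliptic curve of discriminant degree $d=12n>0$, with canonical height $\hat h$ normalized as in [2]. Write $\hat h_{\min}(g,d)$ for the least height of a nontorsion point with given $g$ and $d$, and $\hat h_{\min}(d)$ for the minimum over all $g$.

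Oguiso and Shioda [8] found $\hat h_{\min}(0,12)=1/30$, and Nishiyama [7] found $\hat h_{\min}(0,24)=11/420$. Elkies [2] extended both results to all genera and proved $\hat h_{\min}(0,36)=23/840$. He left $\hat h_{\min}(36)$ open, and conjectured that his upper bounds for $\hat h_{\min}(0,48)$ and $\hat h_{\min}(0,60)$ are sharp.

For $x,y\in K$ put $L_2=1+y-xy$, $L_3=L_2+x(x-1)$, $L_4=1+y-x$, and
$$U_2=(1+y)L_2,\qquad U_3=(1+y)L_3,\qquad U_4=x(x-1)L_4. \tag{1}$$
Let $E(x,y)$ be the pair consisting of the curve
$$Y^2+(U_2-U_4)XY-U_2U_3U_4Y=X^3-U_3U_4X^2 \tag{2}$$
and the point $P=(0,0)$.

**Theorem 1.** i) $\hat h_{\min}(36)=23/840$.

ii) *A pair $(E,P)$ with $d=36$ attains this height if and only if $K=\mathbf C(T)$ and $(E,P)\cong E(T,c)$ for some generator $T$ and some constant $c\ne0,-1$.*

**Theorem 2.** i) $\hat h_{\min}(48)=\hat h_{\min}(0,48)=41/1540$.

ii) *A pair with $d=48$ attains this height if and only if $K=\mathbf C(T)$ and $(E,P)\cong E\bigl(\frac{T(T+1)}{2T+1},T\bigr)$ for some generator $T$.*

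**Theorem 3.** i) $\hat h_{\min}(0,60)=261/10010$.

ii) *A pair with $g=0$ and $d=60$ attains this height if and only if $(E,P)\cong E\bigl(T,\frac{T(T-1)}{2T-1}\bigr)$ for some generator $T$ of $K$.*

The pairs in Theorem 1 are Elkies's $E_3(A)$, with $c=(1-A)/A$. The upper bounds in Theorems 2 and 3 are also his. The lower bounds and the uniqueness statements are what we add.

The smallest positive height that we have found in the literature is Jain's $2987/120120$, with $g=0$ and $d=84$ [5]. It is not the minimum over all complex function fields.

**Theorem 4.** i) *Over the genus 1 curve*
$$\Gamma_6:\quad(1-2x)y^2+(1-x)^2y=x$$
*the pair $E(x,y)$ has $d=72$ and $\hat h(P)=388/15015<261/10010$.*

ii) *Over the genus 3 curve*
$$\Gamma_9:\quad(1-x)(1-3x+x^2)y^2+(1-5x+8x^2-4x^3+x^4)y=x(1-x)(1-2x)$$
*it has $d=108$ and $\hat h(P)=4093/188496<2987/120120$.*

**1.2 Outline of this paper.** Elkies's lower bounds come from a search through the numerically admissible configurations of singular fibers. To go further one must show that some admissible configurations do not exist.

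In Section 2 we view $(E,P)$ as a curve $\Gamma$ on the moduli surface of pointed elliptic curves. The height becomes a linear function of the degree of $\Gamma$ and of its multiplicities at certain marked points. Shioda's inequality bounds the sum of these multiplicities. Bézout's theorem and the group laws on $X_1(11)$ and $X_1(14)$ restrict them further. In Section 3 these conditions leave a few curves of low degree, which we examine directly.

The use of this surface to construct points of small height is due to Elkies [2] and Jain [5]. The infinite sequence of blow-ups in §2.2 appears in work of Burgos Gil, Kramer and Kühn [1]. Piecewise linear formulas like those of Lemma 1 were given for modular units by van Hoeij and Smith [4].

**1.3 What remains open.** We do not determine $\hat h_{\min}(60)$. Nor do we decide whether Jain's value is the minimum over $\mathbf C(T)$, as he suggests. By Hindry and Silverman [3] that question involves only finitely many $n$, but our case analysis grows too quickly to reach them all.

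## 2. Heights and multiplicities

**2.1 Local data.** Elkies [2, §2] attaches to each place $v$ a nonnegative integer combination $\gamma_v=\sum c_z[z]$ of symbols indexed by the rationals $z\in[0,\frac12]$. Put
$$|\gamma_v|=\sum c_z,\qquad\langle\varphi\rangle_v=\sum c_z\,b(z)\,\varphi(z),\qquad\langle\varphi\rangle=\sum_v\langle\varphi\rangle_v,$$
where $b(z)$ is the denominator of $z$. Let $B$ be the function of period 1 that equals $z^2-z+\frac16$ on $[0,1]$. We use the following facts from [2]. (In Proposition 2 there, the symbols $[1/2]$ and $[1/3]$ must be interchanged in the entries for IV\* and III\*.)

- The discriminant degree at $v$ is $d_v=\langle1\rangle_v$, and the conductor exponent is at most $|\gamma_v|$.
- If $mP\neq0$, its Néron local height is $\ell_m=(mP\cdot O)_v+\frac12\langle B(mz)\rangle_v$. Also $\hat h(P)=2\sum_v\ell_1$.
- At a multiplicative place $\gamma_v$ involves a single symbol. At an additive place it is supported on $\{0,\frac14,\frac12\}$ or on $\{0,\frac13\}$.
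- We have $(mP\cdot O)_v=\sum_{N\mid m}i_N$ for integers $i_N=i_N(v)\ge0$, at most one of which is positive. If $i_N>0$, then $Nz\in\mathbf Z$ for every $z$ occurring in $\gamma_v$.

For nontorsion $P$, Shioda's inequality ([9, Cor. 2.7], [2, Prop. 1]) says that the conductor has degree at least $2n+3-2g$. Hence
$$\sum_v|\gamma_v|\ge2n+3-2g. \tag{3}$$

**2.2 The plane model.** Suppose $mP\ne0$ for $1\le m\le4$. By the Tate normal form [6], $(E,P)$ is given by (2) for a unique $(U_2:U_3:U_4)\in\mathbf P^2(K)$. Let $\nu$ be the degree of the pullback of a line under the resulting map to $\mathbf P^2$. The discriminant of (2) is $\Delta=U_0U_2^2U_3^3U_4^4$, where
$$U_0=(U_4-U_2)^3+U_3(U_2^2-20U_2U_4-8U_4^2)+16U_3^2U_4.$$

Define continuous functions $\tau_0,\tau_2,\tau_3,\tau_4$ that are linear between consecutive points of $\{0,\frac14,\frac13,\frac12\}$. Set $\tau_0(0)=1$ and $\tau_b(1/b)=1/b$, and let each function vanish at the other three points. Then $\tau_0+2\tau_2+3\tau_3+4\tau_4=1$.

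**Lemma 1.** *Scale the coordinates so that $\min(v(U_2),v(U_3),v(U_4))=0$. Then $v(\Delta)=d_v+12(i_1+i_2+i_3+i_4)$, and*
$$\begin{aligned}v(U_2)&=\langle\tau_2\rangle_v+4i_2+i_4,&v(U_3)&=\langle\tau_3\rangle_v+3i_3,\\ v(U_4)&=\langle\tau_4\rangle_v+2i_4,&v(U_0)&=\langle\tau_0\rangle_v+12i_1+4i_2+3i_3+2i_4.\end{aligned}$$

*Proof:* Up to sign, the division polynomials $\psi_2,\psi_3,\psi_4$ take at $P$ the values $U_2U_3U_4$, $U_2^2U_3^3U_4^3$ and $U_2^4U_3^5U_4^6$. Write $v(\Delta)=d_v+12k$. The standard identity [10, Ch. VI]
$$\ell_m=m^2\ell_1+v(\psi_m)-\tfrac{m^2-1}{12}v(\Delta)$$
gives
$$\begin{aligned}v(U_2)-k&=3\ell_2-\ell_3-3\ell_1+\tfrac{d_v}{12}=\langle\tau_2\rangle_v-i_1+3i_2-i_3,\\ v(U_3)-k&=2\ell_3-\ell_4-2\ell_1+\tfrac{d_v}{12}=\langle\tau_3\rangle_v-i_1-i_2+2i_3-i_4,\\ v(U_4)-k&=\ell_4-2\ell_2-\ell_3+\ell_1+\tfrac{d_v}{12}=\langle\tau_4\rangle_v-i_1-i_2-i_3+i_4.\end{aligned}$$
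By the last two facts of §2.1, the least of the right sides is $-(i_1+i_2+i_3+i_4)$. This determines $k$ and gives the first three formulas. The factorization of $\Delta$ gives the fourth. ∎

Let $D_0$ be the cubic $U_0=0$, and for $b=2,3,4$ let $D_{1/b}$ be the line $U_b=0$. The pairs $(D_0,D_{1/4})$, $(D_{1/4},D_{1/3})$ and $(D_{1/3},D_{1/2})$ cross transversally at
$$\pi_{1/5}=(1:1:0),\qquad\pi_{2/7}=(1:0:0),\qquad\pi_{2/5}=(0:0:1).$$

Every $z\in(0,\frac12)$ with $b(z)\ge5$ is the mediant of two Farey neighbors $z'<z''$. Inductively, let $\pi_z$ be the crossing point of $D_{z'}$ and $D_{z''}$, and let $D_z$ be the exceptional curve of its blow-up. Let $m_z$ be the sum of the multiplicities at $\pi_z$ of the branches defined by the places of $K$. Put
$$H=2520\,\hat h(P),\qquad\mu_z=\frac{2520}{b(z)\,b(z')\,b(z'')}.$$

**Proposition 1.** *We have*
$$H=210\nu-\sum\mu_zm_z,\qquad n\le\nu\le12\hat h(P)+\tfrac94n. \tag{4}$$
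*If $P$ is nontorsion, then also*
$$\sum m_z\le\nu+3n+2g-3. \tag{5}$$

*Proof:* The cubic (2) is nodal at the three initial points. So by Lemma 1 a branch passes through one of them exactly when $\gamma_v=c[w]$ with $b(w)\ge5$. It then meets the two curves through that point to the orders $\langle\tau\rangle_v$ given by the corresponding functions $\tau$. Its multiplicity is the smaller of these orders.

Let $\sigma_z$ be the tent function supported on $[z',z'']$ with peak $1/b(z)$ at $z$. At an initial point $\pi_z$, the minimum of the two functions $\tau$ is $\sigma_z$. Blowing up subtracts $\sigma_z$ from both, which leaves the tent functions of the refined subdivision. By induction $m_z=\langle\sigma_z\rangle$ for all $z$.

Each blow-up lowers the total order of contact with the curves $D$ by the multiplicity, and in the end the branch meets only $D_w$, to order $c$. Thus
$$\sum_v|\gamma_v|=\langle\tau_0+\tau_2+\tau_3+\tau_4\rangle-\sum m_z.$$

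Put $I_N=\sum_vi_N(v)$. Summing Lemma 1 over $v$ gives $\nu=n+I_1+I_2+I_3+I_4$ and
$$\langle\tau_0+\tau_2+\tau_3+\tau_4\rangle=6\nu-12I_1-8I_2-6I_3-5I_4\le\nu+5n.$$
With (3), this proves (5).

Next write $z(1-z)=\frac12\tau_2+\frac23\tau_3+\frac34\tau_4+\rho$. On each of the three intervals $[\alpha,\beta]$ we have $\rho=(z-\alpha)(\beta-z)\le1/64$. Lemma 1 gives
$$\hat h(P)=2I_1+2n-\langle z(1-z)\rangle=\nu/12-\langle\rho\rangle,$$
and the upper bound on $\nu$ follows.

Finally, the parabola over $[z',z'']$ exceeds the two parabolas over $[z',z]$ and $[z,z'']$ by $\mu_z\sigma_z/2520$. Hence $2520\rho=\sum\mu_z\sigma_z$, which gives the formula for $H$. ∎

**2.3 The quadric model.** Formula (1) defines a birational map $\mathbf P^1\times\mathbf P^1\dashrightarrow\mathbf P^2$. With $r=U_3/U_2$ and $s=U_4/(U_3-U_2)$, its inverse is
$$x=\frac{rs-2r+1}{s-r},\qquad y=\frac{x}{1-s}-1.$$
The inverse contracts only the curves $r=1$, $s=1$, $r=s$ and $rs-2r+1=0$, on which $P$ has order $5,6,7,8$. Under (1) we have $U_0=x^4(x-1)L_0$, where
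$$L_0=(1-x)y^3+(2-9x+8x^2)y^2+(1-9x+15x^2-5x^3)y-x+6x^2-3x^3-x^4.$$
The branch of $L_0=0$ at the origin is
$$y=x+x^2+x^3+2x^4+4x^5+8x^6+18x^7+43x^8+\cdots. \tag{6}$$

The forms (1), of degree 3 in $x$ and 2 in $y$, have five base points:

- double base points at $t_1=(\infty,\infty)$ and $e_1=(0,-1)$;
- simple base points at $s_1=(1,\infty)$, at $j_1=(1,-1)$, and at the point $j_2$ infinitely near $s_1$ on $L_2=0$.

Blow these up. The line $x=1$, the exceptional curve of $s_1$, and the lines $y=\infty$ and $x=0$ then form a chain with self-intersections $-2,-2,-2,-1$. This chain maps to $\pi_{1/5}$, and $L_0=0$ crosses its last member. The lines $y=-1$ and $x=\infty$ form a chain $-2,-1$ over $\pi_{2/5}$, whose last member is crossed by $L_2=0$. These six curves are therefore $D_{1/5},D_{1/6},D_{1/7},D_{1/8}$ and $D_{2/5},D_{3/7}$.

We call $t_1,e_1,s_1$ *marked points*, with *weights* $30,21,24$. Every $\pi_z$ other than the six just accounted for is also a marked point, with weight $\mu_z$. The table names the marked points we need. Weights are rounded upward.

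| Center | Along | Marked points | Weights |
|---|---|---|---|
| $(0,0)$ | $L_0$ | $a_i=\pi_{1/(i+8)}$ | 35, 28, 22.91, 19.10, 16.16, 13.85, 12, 10.5, … |
| $(\infty,\infty)$ | $L_3$ | $t_1$; $t_i=\pi_{i/(3i+1)}$, $i\ge2$ | 30, 30, 12, 6.47, 4.04, … |
| | $L_4$, after $t_2$ | $t'_i=\pi_{i/(4i-1)}$, $i\ge3$ | 8.19, 3.82, … |
| $(1,\infty)$ | $x=1$ | $s_1$; $s_2=\pi_{2/11}$ | 24, 7.64 |
| | $y=\infty$ | $s'_2=\pi_{2/13}$ | 4.62 |
| $(0,-1)$ | $L_3$ | $e_1$; $e_i=\pi_{(i+1)/(3i+2)}$, $i\ge2$ | 21, 21, 9.55, 5.46, 3.53, … |
| | $y=-1$, after $e_2$ | $e'_3=\pi_{5/13}$ | 4.85 |
| $(\infty,0)$ | $L_2$ | $k_i=\pi_{(i+3)/(2i+7)}$ | 20, 12.73, 8.82, 6.47, … |
| $(1,0)$ | $L_4$ | $f_i=\pi_{(i+1)/(4i+5)}$ | 14, 5.39, 2.86, … |
| | $x=1$ | $f'_2=\pi_{3/14}$ | 4 |
| $(\infty,-1)$ | | $l=\pi_{5/12}$ | 6 |
| $(0,\infty)$ | | $o=\pi_{2/15}$ | 3 |

All other marked points have weight less than 3. A smooth branch avoids the crossings of two exceptional curves. Its marked points therefore all lie on a single curve $D_z$ of the quadric.

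Until §3.4, assume that $K=\mathbf C(x,y)$ is the function field of a curve $\Gamma\subset\mathbf P^1\times\mathbf P^1$ and that $(E,P)=E(x,y)$. Put $p=\deg x$ and $q=\deg y$. The name of a point will also denote the multiplicity of $\Gamma$ there. Let $M$ be the sum of the multiplicities at the marked points, and $W$ their weighted sum.

**Proposition 2.** *We have*
$$H=69p+66q-W,\qquad n\le\nu=3p+2q-2t_1-2e_1-s_1-j_1-j_2. \tag{7}$$
*If $P$ is nontorsion, then also*
$$M\le3n+2g-\nu-3-p+2t_1+2e_1+s_1. \tag{8}$$

*Proof:* The base points give the formula for $\nu$. Intersecting $\Gamma$ with the two chains gives
$$\begin{aligned}m_{1/8}&=p-e_1,&m_{1/7}&=m_{1/8}+q-t_1-s_1,\\ m_{1/6}&=m_{1/7}+s_1-j_2,&m_{1/5}&=m_{1/6}+p-s_1-j_1,\\ m_{3/7}&=p-t_1,&m_{2/5}&=m_{3/7}+q-e_1-j_1.\end{aligned} \tag{9}$$
The corresponding $\mu_z$ are $45,60,84,126,36,84$. Substitute in (4) and (5). ∎

The genus formula adds the condition $g+\sum\binom m2\le(p-1)(q-1)$ on the multiplicities $m$ of $\Gamma$.

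**2.4 Bézout inequalities and congruences.** Put
$$\begin{aligned}F_{10}&=y-x,&F_{11}&=(1-x)y^2+(1-x)^2y-x,\\ F_{12}&=y-x-xy,&F_{14}&=(1-2x)y^2+(1-x)(1-2x)y-x(1-x).\end{aligned}$$
These define the modular curves $X_1(N)$. We need only that $F_{11}=0$ and $F_{14}=0$ are smooth of genus 1, and that the following incidences hold. The incidences are read off from the expansions at the centers.

| Curve | Points on it | Bound |
|---|---|---|
| $x=0$ | $a_1,e_1,o$ | $p$ |
| $x=1$ | $s_1,s_2,f_1,f'_2,j_1$ | $p$ |
| $x=\infty$ | $t_1,k_1,l$ | $p$ |
| $y=0$ | $a_1,f_1,k_1$ | $q$ |
| $y=\infty$ | $t_1,s_1,s'_2,o$ | $q$ |
| $y=-1$ | $e_1,e_2,e'_3,l,j_1$ | $q$ |
| $L_2$ | $e_1,s_1$, all $k_i$ | $p+q$ |
| $L_3$ | $s_1$, all $t_i$, all $e_i$ | $2p+q$ |
| $L_4$ | $t_1,t_2,e_1$, all $t'_i$, all $f_i$ | $p+q$ |
| $F_{10}$ | $a_1,a_2,t_1,t_2,t_3$ | $p+q$ |
| $F_{12}$ | $a_1,\dots,a_4,s_1,l$ | $p+q$ |
| $F_{11}$ | $a_1,a_2,a_3,t_1,t_2,t'_3,s_1,s_2,e_1,e_2,e_3,k_1,k_2$ | $2p+2q$ |
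| $F_{14}$ | $a_1,\dots,a_6,t_1,t_2,e_1,\dots,e_4,f_1,f'_2$ | $2p+2q$ |

Let $P$ be nontorsion. Then $\Gamma$ is none of these curves, since on each of them either $\Delta=0$ or (7) gives $H\le0$. So in each row the multiplicities of $\Gamma$ add up to at most the stated bound. This remains true when unnamed marked points on the lines are included. We cite these inequalities as $[x=0]$, $[L_2]$, $[F_{11}]$, and so on.

**Lemma 2.** i) *If equality holds in $[F_{11}]$, then*
$$-(a_1+a_2+a_3)+2(t_1+t_2+t_3')+(e_1+e_2+e_3)-2(k_1+k_2)\equiv2p\pmod 5.$$

ii) *If equality holds in $[F_{14}]$, then*
$$4(a_1+\dots+a_6)+(t_1+t_2)+2(e_1+\dots+e_4)\equiv4p\pmod 6.$$
*In particular $[F_{14}]$ is strict when $t_1+t_2$ is odd.*

*Proof:* Write $\mathsf a,\mathsf t,\dots$ for the centers. Equality determines the divisor cut out by $\Gamma$ on the genus 1 curve. That divisor is linearly equivalent to $q$ fibers of $x$ plus $p$ fibers of $y$.

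On $F_{11}=0$ these fibers are
$$\mathsf a+\mathsf e\sim2\mathsf s\sim\mathsf t+\mathsf k,\qquad\mathsf a+\mathsf k\sim\mathsf t+\mathsf s\sim2\mathsf e.$$
With origin $\mathsf s$ we get $\mathsf a=-\mathsf e$, $\mathsf t=2\mathsf e$ and $\mathsf k=-2\mathsf e$, and $\mathsf e$ has order 5. This gives (i).

On $F_{14}=0$ the fibers are $\mathsf a+\mathsf e\sim2\mathsf f$ and $\mathsf a+\mathsf f\sim2\mathsf e$, and $F_{10}$ cuts out $2\mathsf a+2\mathsf t$. With origin $\mathsf f$ we get $\mathsf e=2\mathsf t$, $\mathsf a=4\mathsf t$ and $6\mathsf t=0$. The four points are distinct, so $\mathsf t$ has order 6. This gives (ii). ∎

## 3. The minimal heights

**3.1 The examples.** Let $\Gamma_4$ be the curve $x=y(y+1)/(2y+1)$, and $\Gamma_5$ the curve $y=x(x-1)/(2x-1)$. The discriminants of $\Gamma_6$ and $\Gamma_9$ with respect to $y$ are
$$x^4-4x^3-2x^2+1,\qquad x^8-8x^7+24x^6-30x^5+22x^4-16x^3+13x^2-6x+1.$$
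Both are squarefree, so these curves are irreducible of genus 1 and 3.

Each curve below passes simply through exactly the listed marked points, and misses $j_1$ and $j_2$. The last two columns follow from (7).

| $\Gamma$ | $(p,q)$ | Marked points | $\nu$ | $H$ |
|---|---|---|---|---|
| $y=c\ne0,-1$ | $(1,0)$ | none | 3 | $69$ |
| $\Gamma_4$ | $(2,1)$ | $a_1,a_2,a_3,t_1,e_1$ | 4 | $738/11$ |
| $\Gamma_5$ | $(1,2)$ | $a_1,a_2,a_3,t_1,f_1,f_2$ | 5 | $9396/143$ |
| $\Gamma_6$ | $(2,2)$ | $a_1,\dots,a_5,t_1,e_1,k_1,k_2$ | 6 | $9312/143$ |
| $\Gamma_9$ | $(2,4)$ | $a_1,\dots,a_8,t_1,t_2,t_3,e_1,e_2,e_3,s_1,k_1,f_1,f_2,f_3$ | 9 | $20465/374$ |

Here is the check for $\Gamma_9$. Substituting (6) in its equation leaves $x^8+\cdots$, and substituting $y=x-1$ leaves $x(x-1)^3$. The other branches through centers are:

- $y=-1-x^2-2x^3+\cdots$ at $x=0$;
- $y\sim-1/(x-1)$ at $x=1$;
- $y=x+2/x+\cdots$ and $y\sim2/x$ at $x=\infty$.

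These are to be compared with $y=1/(x-1)$ on $L_2$ and $y=x+1/(x-1)$ on $L_3$.

Dividing $H$ by 2520 gives the heights in Theorems 1–4. It remains to see that $n=\nu$. For the first three rows this follows from (8).

For the last two rows we use Lemma 1. A place with $i_N>0$, for $N=1,2,3,4$, lies away from the points $\pi_z$. It meets $D_0,D_{1/2},D_{1/3},D_{1/4}$ to order at least $12,4,3,2$ respectively. By (9), the total intersection numbers with these curves away from the $\pi_z$ are $6,3,1,0$ for $\Gamma_9$ and $4,1,4,2$ for $\Gamma_6$.

This leaves only $N=3,4$ on $\Gamma_6$. Such a place would map to $(1:0:1)$ or $(0:1:0)$, that is, to $(x,y)=(-1,-\frac32)$ or $(2,1)$. Neither point lies on $\Gamma_6$. This proves Theorem 4 and the existence statements in Theorems 1–3.

**3.2 The case $n+g\le5$.**

**Proposition 3.** *Suppose that $P$ is nontorsion, $n+g\le5$ and $H\le69$. Then one of the following holds:*

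- *$x$ is constant, $H=66$ and $n\le2$;*
- *$\Gamma$ is a line $y=c$, or $\Gamma_4$, or $\Gamma_5$;*
- *$H=68\frac1{11}$ and $n\ge4$.*

*Proof:* If $pq=0$ this follows from (7), so let $p,q\ge1$. By (8),
$$M\le7-p+2t_1+2e_1+s_1-2(5-n-g). \tag{10}$$
Bound each weight by 14 plus its excess over 14, and apply (10). This gives
$$H\ge83p+66q-98+28(5-n-g)-\Psi, \tag{11}$$
where
$$\Psi=21a_1+14a_2+8.91a_3+5.1a_4+2.16a_5+44t_1+16t_2+24s_1+35e_1+7e_2+6k_1.$$
Multiplicities do not increase along a chain of infinitely near points, and we use this throughout. Unless another reason is given, an upper bound on a total weight comes from adding the largest weights still available.

*Step 1: bounding $(p,q)$.* Add $[F_{10}]$, $[L_4]$, $[x=0]$, $[x=\infty]$, $[y=\infty]$ and $[y=-1]$ with coefficients $12.8,\ 2.2,\ 25.8,\ 6,\ 24,\ 7$. Comparing partial sums along each chain gives $\Psi\le46.8p+46q$. So $H\ge36.2p+20q-98$, which exceeds 69 if $p,q\ge3$, or if $p\ge4$ and $q=2$.

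Next add $[x=0]$, $[x=1]$, $[x=\infty]$ and $[F_{12}]$ with coefficients $42,\ 21.7,\ 60,\ 2.3$. This gives $\Psi\le126p+2.3q$. So $H\ge63.7q-43p-98$, which exceeds 69 if $p\le2$ and $q\ge4$.

If $q=1$, the three horizontal lines give $\Psi\le51.17+60+35$, which excludes $p\ge3$. The remaining pairs are
$$(1,1),\ (1,2),\ (1,3),\ (2,1),\ (3,2),\ (2,3),\ (2,2).$$

*Step 2: $p=1$ or $q=1$.* Here $\Gamma$ is smooth.

For $(1,1)$ we need $W\ge66$. If $\Gamma$ contains $a_2$ or $t_2$, the Bézout inequalities allow no third marked point. If it contains $k_2$ or $f_2$, they allow at most $l$ and $o$ in addition. Otherwise $\Gamma$ contains only centers, no two on a common line, and $W\le65$. So this case does not occur.

For $(1,3)$ we need $\Psi\ge114$, which forces $t_1=s_1=1$. Then $a_4=0$ by $[F_{12}]$. The branches over $x=0,1,\infty$ weigh at most $85.91$, $31.7$ and $78.5$. Their sum is less than the required 198.

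For $(1,2)$ we need $W\ge132$.

- Suppose $t_2=1$, so $a_2=0$. If $a_1=1$, then $t_3=t'_4=s'_2=0$ and $W\le35+68.2+24$. If $a_1=0$, the points on $L_3$ weigh at most 105 and the others at most $14+3$.
- So $t_2=0$. By $[L_2]$ and $[L_4]$, the branches over $x=1,\infty$ together weigh at most $22.3+41.6$. This forces $a_3=1$, and hence $a_4=s_1=l=0$. Since $k_1+f_1\le1$, the remaining weight of more than 46 requires $t_1,f_1,f_2$.

Thus $\Gamma$ shares six points with $\Gamma_5$, and $\Gamma=\Gamma_5$ by Bézout.

For $(2,1)$ we need $W\ge135$.

- Suppose $t_2=1$, so $a_2=0$. Add the branches over $y=0,\infty,-1$. They weigh at most $38+68.2+21$ if $a_1=1$. They weigh at most $32.8+78.5+21$ if $a_1=0$ and $e_1=1$, and at most $41.6+82.6+9$ if $a_1=e_1=0$.
- So $t_2=0$, and the branches over $y=\infty,-1$ weigh at most $31.64+21$. This forces $a_3=1$, then $a_4=s_1=l=0$, and then $t_1=e_1=1$.

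Thus $\Gamma$ shares five points with $\Gamma_4$, and $\Gamma=\Gamma_4$.

*Step 3: $(p,q)=(3,2)$.* We need $\Psi\ge214$ and $W\ge270$. The genus formula allows at most two double points. The three horizontal lines contribute at most the following amounts to $\Psi$.

| Double points over the line | $y=0$ | $y=\infty$ | $y=-1$ |
|---|---|---|---|
| 0 | 57.17 | 84 | 42 |
| 1 | 72.17 | 104 | 70 |
| 2 | 86.17 | 120 | impossible |

So the double points are $\{t_1,t_2\}$, $\{a_1,t_1\}$, $\{a_1,e_1\}$ or $\{t_1,e_1\}$. In the first two cases $[F_{10}]$ gives $\Psi<203$.

In the third case $\Psi\ge214$ forces $a_3=t_2=s_1=1$. Hence $a_4=e_2=k_1=f_1=0$. As $M\le11$, we get $W\le246.91+12+8.19<270$.

In the fourth case $s_1=e_2=l=o=0$, and at most eight other points must weigh 168. Without $a_3$ they weigh at most $160.6$. So $a_3=1$, and $t_3=0$ by $[F_{10}]$. Without $a_4$ they weigh at most $165.7$, because $k_1+f_1\le1$. So $a_4=1$, and $\Gamma$ has the form
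$$y(1+y)^2+x(1+y)(cy-1)=x^2\bigl(2+c+(5+2c)y\bigr).$$
This curve contains $k_1,f_1,t_2,a_5$ exactly when $c=-2,-3,-4,-5$ respectively. It therefore contains at most one of them. The last four points then weigh at most $30+12+8.19+6.47$, less than the required 63.

*Step 4: $(p,q)=(2,3)$.* We need $\Psi\ge197$ and $W\ge267$, and again there are at most two double points. The terms of $\Psi$ away from $x=0$ total at most $90$, $128$ or $144$ when they involve 0, 1 or 2 double points.

Suppose $a_1=2$ or $e_1=2$. The points over $x=0$ contribute at most 77 with one double point, and at most 86.17 with two. So $t_1=2$ and $t_2=s_1=1$. If $a_1=2$, then $[F_{10}]$ gives $a_2=0$ and $\Psi\le170$. If $e_1=2$, then $g=0$ and $n\le3$, which contradicts (11).

It follows that $a_1=e_1=1$, since otherwise $\Psi\le51.17+144$. The terms away from $x=0$ must now total more than 103.8. So either $t_1=1$ and $s_1=2$, or else $t_1=2$.

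Suppose $s_1=2$. Then $a_4=f_1=0$ and $M\le11$. To reach 267, the curve must contain $a_3,t_2,e_2,k_1$. This contradicts Lemma 2(i).

So $t_1=2$. Then $k_1=l=o=0$, $s_1\le1$ and $M\le11+s_1$. There are three possibilities for $t_2$.

(a) $t_2=2$. Then $a_2=t_3=0$ and $W\le260.4$.

(b) $t_2=1$. Apart from $t_1,t_2,s_1$ there are at most eight points, and they must weigh $177-24s_1$. By Lemma 2(ii) at most six of them lie on $F_{14}$. They therefore weigh at most $147.01+2\cdot12$, so $s_1=1$. Without $a_3$ they weigh at most $148.8$, so $a_3=1$ and $t_3=0$.

The points beyond $a_1,a_2,a_3,e_1$ must now weigh more than 46. At most two of them lie on $F_{14}$, and at most one on $L_4$. By Lemma 2(i), at most one lies on $F_{11}$. The only possible point off $F_{11}$ and $F_{14}$ is $e'_3$. The total is thus at most $21+19.10+4.85$ if $e_2=1$, and at most $19.10+16.16+8.19$ otherwise. Both are less than 46.

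(c) $t_2=0$. Then $s_1=1$, and at most nine points other than $t_1,s_1$ must weigh 183. Without $e_2$ they weigh at most $182.1$. So $e_2=1$, and Lemma 2(ii) gives $a_6=0$. Without $a_5$ they weigh at most $178.2$, so $a_5=1$.

The last two points must weigh more than 19.8, so they are $\{f_1,e_3\}$ or $\{f_1,s_2\}$. The first pair violates $[F_{14}]$ and the second violates $[x=1]$.

*Step 5: $(p,q)=(2,2)$, reductions.* We need $\Psi\ge131$ and $W\ge201$. We shall show that $a_1=a_2=e_1=1$ and $t_1\ge1$.

There is at most one double point. If there is one, then $g=0$, and $\Gamma$ contains no other center on the two lines through it.

The bound $\Psi\ge131$ excludes a double point at $k_1,f_1,l$ or $o$. It also excludes one at $a_1$, where $[F_{10}]$ and $[F_{12}]$ give $\Psi\le126$. Three further cases fail by (7) and (10):

- If $e_1=2$, then $e_2=0$, $M\le10$ and $W\le194.3$.
- If $s_1=2$, then $a_3=0$, $M\le9$ and $W\le195.3$.
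- If $t_1=2$ and $a_2=0$, then $a_1t_3=0$, $M\le9$ and $W\le198.8$.

So a marked double point occurs only when $t_1=2$ and $a_2=1$. In that case $t_2=0$ and $M\le9$.

If all multiplicities are at most 1, then $M\le10$, and $\Psi\ge131$ forces $t_1=1$. Also $a_1=1$, since otherwise $W\le194.3$.

Suppose $e_1=0$.

- If $t_1=1$, then $\Psi\ge131$ forces $a_3=t_2=s_1=k_1=1$. As $M\le8$, one more point must weigh more than 11. The Bézout inequalities allow only $k_2$, which contradicts Lemma 2(i).
- If $t_1=2$, at most seven other points must weigh 141, and at most six of them lie on $F_{14}$. Without $a_7$ they weigh at most $135.17+5.39$. So $\Gamma$ is a conic in $x,y$ through $a_1,\dots,a_7$. But the conic through $a_1,\dots,a_5$ is $F_{12}=F_{10}^2$, and it meets (6) to order exactly 6.

Hence $e_1=1$.

Suppose $a_2=0$. Then all multiplicities are at most 1, and $\Psi\ge131$ forces $s_1=1$. At most six points beyond $a_1,t_1,s_1,e_1$ must weigh 91.

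- Without $t_2$ they weigh at most 86.1.
- Without $e_2$ they weigh at most 90.6, since $k_3=0$ and $k_1+f_1\le1$.
- With both, $L_3$ and $L_4$ each have room for one more point. So without $k_1$ the total is at most $51+14+12+7.64+6<91$.

Thus $t_2=e_2=k_1=1$, and a weight of 20 is still needed. It can come only from $t_3$ together with one more point of $F_{11}$. By Lemma 2(i) that point is $e_3$, which violates $[L_3]$. Hence $a_2=1$.

*Step 6: $(p,q)=(2,2)$, conclusion.* We now have $M\le9+s_1$, and $\Gamma$ has an equation
$$F_{11}+c_1x^2+c_2xy+c_3x^2y+c_4xy^2=0.$$
We have $t_1+t_2=2$ exactly when $c_3+c_4=0$. The other conditions we need are as follows, each assuming the earlier points of its chain.

| $s_1$ | $a_3$ | $e_2$ | $k_1$ | $f_1$ | $a_4$ | $k_2$ |
|---|---|---|---|---|---|---|
| $c_4=0$ | $c_1+c_2=0$ | $c_2=c_4$ | $c_1=0$ | $c_1=1$ | $c_2+c_3+c_4=-1$ | $c_3=0$ |

Call $s_1,a_3,e_2,k_1$ *heavy*. Any three heavy points force $c_1=c_2=c_4=0$, and hence the fourth.

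First let $t_1+t_2=2$. The points beyond $a_1,a_2,e_1,t_1,t_2$ must weigh 57. At most two of them are heavy, since $\Gamma$ is not $F_{11}=0$.

- Suppose $f_1=1$. Then $k_1=0$, and $L_4$ has no room for another point. Two heavy points would make the equation $L_4F_{12}$, or $F_{14}$, or a multiple of $x-1$. So there is at most one. If it is $a_3$, then $a_4=1$, no further point is possible, and the total is 56. Otherwise the total is at most $14+24+3\cdot6$ or $14+21+9.55+6$.
- Suppose $f_1=0$. Then $a_4=0$. Also $k_3=0$ by $[L_2]$, because $k_2$ implies $s_1$. At most three further points lie on $F_{11}$, and they weigh at most $24+20+12.73<57$. So $\Gamma$ contains a point off $F_{11}$, and hence contains $e_4$ or $l$. If $e_4=1$, then $s_1=a_3=0$ and the total is at most $56.01$. If $l=1$, then $e_2=k_1=0$ and $s_1+a_3\le1$, and the total is less than 49.

So $t_1=1$ and $t_2=0$. The points beyond $a_1,a_2,e_1,t_1$ must weigh 87.

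Suppose all four heavy points occur. The Bézout inequalities allow no other marked point, so $H=68\frac1{11}$. Also $j_1=0$ by $[y=-1]$, so $\nu\ge4$. Since $M=8$ and $g\le1$, inequality (8) gives $n\ge4$. This is the last alternative of the Proposition.

Otherwise at most two heavy points occur. If $a_4=0$, then $f_1+k_2\le1$ bounds the total by
$$24+22.91+14+9.55+8.82+7.64<87.$$
So $a_4=1$ and $s_1=l=0$. At most three points beyond $a_3,a_4$ must weigh 45, and by Lemma 2(ii) at most one of them lies on $F_{14}$. This forces $k_1=k_2=1$. Then $(c_1,c_2,c_3,c_4)=(0,0,0,-1)$, so $\Gamma=\Gamma_6$. But $\Gamma_6$ has $n+g=7$. ∎

**3.3 Higher genus.**

**Proposition 4.** *Suppose that $P$ is nontorsion and $g\ge2$. If $n\le3$ then $H>69$. If $n=4$ then $H>738/11$.*

*Proof:* Suppose the asserted bound fails, and work in the plane model. The genus formula and (4) give $4\le\nu\le9$ and
$$(g-2)+\sum\binom{m_z}2\le\delta:=\binom{\nu-1}2-2. \tag{12}$$
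The values $\mu_z$ that exceed 14 are
$$126,\ 84,\ 84,\ 60,\ 45,\ 36,\ 35,\ 30,\ 28,\ 22.91,\ 21,\ 20,\ 19.10,\ 16.16.$$
Their excesses over 14 total at most 431.17. Writing $u_+=\max(u,0)$, we get from (4) and (5)
$$H\ge196\nu-613.17+42(4-n)-\Xi, \tag{13}$$
where
$$\Xi=28(g-2)+\sum(\mu_z-14)_+(m_z-1)_+.$$

Raising $m_z$ from $i$ to $i+1$ adds $i$ to the left side of (12). So for every $\kappa\ge28$,
$$\Xi\le\kappa\delta+\sum_z\sum_{i\ge1}(\mu_z-14-i\kappa)_+.$$
With $\kappa=35$ this reads $\Xi\le35\delta+207$, and gives $H>75$ for $\nu=6,7,8$. With $\kappa=28$ it reads $\Xi\le28\delta+301$, and gives $H>121$ for $\nu=9$.

For $\nu=5$ we have $\delta=4$, so
$$\Xi\le\max(112+70+70+46,\ 2\cdot112+70)=298.$$
Hence $H>68.8+42(4-n)$, which suffices.

For $\nu=4$ we have $\delta=1$. Then (13) forces $n=4$, $g=2$ and $m_{1/5}=2$, with all other $m_z\le1$. In this case it gives $H\ge58.83$.

Omitting any point with $\mu_z>22$ would raise this bound by at least 8.9, so all ten such points occur. By (7) and (9),
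$$p=q=3,\qquad t_1=e_1=2,\qquad s_1=t_2=a_3=1.$$
By (5) there are at most six further points, and by (4) they must weigh at least 96. Without $e_2$ they weigh at most 95.84, so $e_2=1$.

Now Lemma 2(i) excludes $k_2$. Lemma 2(ii) allows at most two more points on $F_{14}$, so $a_6=0$. Finally $t_3+t'_3\le t_2=1$. The six points therefore weigh at most
$$21+20+19.10+16.16+12+7.64<96,$$
a contradiction. ∎

**3.4 Proof of Theorems 1–3.** Let $(E,P)$ be a pair over $K$ with $0<H\le69$. Suppose that either $n\le4$, or $n=5$ and $g=0$. By §2.3 we have $(E,P)\cong E(x,y)$ for some $x,y\in K$, so the pair descends to $K_0=\mathbf C(x,y)$.

We claim that $K_0=K$. Otherwise let $k=[K:K_0]\ge2$. Over $K_0$ both $H$ and $\nu$ are divided by $k$, and the genus is at most $g$. By (4) we have $\nu<2(n+1)$. The arithmetic genus $n_0$ over $K_0$ therefore satisfies $n_0\le\nu/k<n+1$.

So Proposition 3 or 4 applies over $K_0$, and gives $H/k>65$. This contradicts $H\le69$, and proves the claim.

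Propositions 3 and 4 now apply to $(E,P)$ itself. With the values of $n$ and $H$ found in §3.1, they give the following.

- If $n=3$, then $y$ is constant and $H=69$.
- If $n=4$ and $H\le738/11$, then $\Gamma=\Gamma_4$.
- If $n=5$, $g=0$ and $H\le9396/143$, then $\Gamma=\Gamma_5$.

Conversely, these curves attain the stated heights by §3.1. ∎
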